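# Inadmissibility of the sample mean and the minimax value in random-effects meta-analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the normal random-effects model with known within-study variances that are not all equal, the sample mean is shown to be inadmissible for every number $n\ge2$ of studies. It is minimax under Rukhin's $R$-risk, and admissible among shift equivariant estimators, exactly when $n\le3$. The minimax value of this risk is determined up to absolute constant factors for arbitrary variances, and with the sharp constant when the effective number of studies is large. For $n\ge4$ this value equals $2/(n-1)$ if the variances are nearly equal. For the least favorable variances its distance from one has exact order $n^{-1/8}$.

## 1. The common mean problem: Model and known results

Suppose that $n\ge2$ independent studies report estimates
$$x_i\sim N(\mu,\theta+s_i^2),\qquad i=1,\dots,n.$$
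The common mean $\mu$ and the heterogeneity variance $\theta=\tau^2\ge0$ are unknown. The uncertainties $s_i>0$ are given, and throughout they are assumed not to be all equal. With $\theta$ known one would use
$$\hat\mu_{\rm opt}=H(\theta)\sum_i\frac{x_i}{\theta+s_i^2},\qquad H(\theta)=\Big[\sum_i\frac1{\theta+s_i^2}\Big]^{-1}=\operatorname{Var}(\hat\mu_{\rm opt}).$$
The variance of the sample mean $\bar x$ exceeds $H(\theta)$ by $\Delta(\theta)=(\theta+s^2)/n-H(\theta)>0$, where $s^2=\sum_i s_i^2/n$. Rukhin [10] proposed to measure the price of not knowing $\theta$ in these units. His $R$-risk and its minimax value are
$$R(\delta;\mu,\theta)=\frac{E(\delta-\mu)^2-H(\theta)}{\Delta(\theta)},\qquad V=\inf_\delta\sup_{\mu,\theta}R(\delta;\mu,\theta).$$
Here the infimum is over all estimators. The $R$-risk of $\bar x$ is identically one, and admissibility under $R$ is the same as under squared error.

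Theorem 2.1 of [10] assumes that $n>3$. It shows that the $R$-risk of weighted means built from a quadratic form has a limit of at least $2/(n-1)$ as $\theta\to\infty$. It also gives a condition under which these means improve on $\bar x$, which is not minimax. Two expectations are recorded in that paper: that $\bar x$ is admissible for $n=3$, as it is reported to be for $n=2$ on the basis of [9], and that $V$ is close to $2/(n-1)$ when the $s_i$ vary little.

Two subsequent papers treat simultaneous estimation of the natural parameters of the restricted likelihood. Some properties of a minimax value are obtained in [11], and an exact minimax value is found in [12] for the loss suggested there. I know these two papers only through their abstracts, and they may overlap with Section 2.5 below.

The present paper removes the restriction $n>3$ from the inadmissibility of $\bar x$ and measures how far $\bar x$ is from being minimax. Section 2.2 gives an explicit estimator that dominates $\bar x$ for every $n\ge2$. Thus the first expectation is false, although it is proved to hold within the class of shift equivariant estimators. Section 2.3 finds the order of $V$ for all $s_1,\dots,s_n$, and Section 2.4 treats the least favorable uncertainties. Section 2.5 confirms the second expectation with exact equality. An example is studied in Section 3, and the remaining proofs are in the Appendix.

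The letters $c$ and $C$ denote positive absolute constants which may change from line to line.

## 2. Risk of the common mean estimators

### 2.1. Canonical variables and weighted means

We use the canonical representation of [10], with multiplicities written out. Put $m=n-1$, $e=(1,\dots,1)^{\rm T}$ and $S=\operatorname{diag}(s_i^2)$. Choose an orthonormal basis $v_1,\dots,v_m$ of $e^\perp$ in which the quadratic form of $S$ is diagonal, with entries $t_1^2\le\dots\le t_m^2$. These entries lie between $\min s_i^2$ and $\max s_i^2$, and $\sum_j t_j^2=ms^2$.

The contrasts $y_j=v_j^{\rm T}x$ are independent, with
$$y_j\sim N(0,1/\rho_j),\qquad \rho_j=\rho_j(\theta)=(\theta+t_j^2)^{-1}.$$
Their joint density $p_\theta$ is the restricted likelihood. Choose the signs of the $v_j$ so that $\operatorname{Cov}(\bar x,y_j)=e^{\rm T}Sv_j/n=\sqrt{b_j}\ge0$. Since $\hat\mu_{\rm opt}$ is independent of $y$ and $\bar x-\hat\mu_{\rm opt}$ is a contrast,
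$$\hat\mu_{\rm opt}=\bar x-\sum_j\sqrt{b_j}\,\rho_jy_j,\qquad \Delta=\sum_jb_j\rho_j. \tag{2.1}$$

A shift equivariant estimator has the form $\bar x-f(y)$. Its risk does not involve $\mu$ and is denoted by $R(\delta,\theta)$. The weighted means of [10] are the estimators
$$\delta=\bar x-\sum_j\sqrt{b_j}\,w_jy_j,\qquad w_j=w_j(y_1^2,\dots,y_m^2). \tag{2.2}$$
Let $E^{(j)}$ be expectation under the density $\rho_jy_j^2p_\theta(y)$. Under it the variables $\rho_ky_k^2$ are independent, with law $\chi^2_3$ for $k=j$ and $\chi_1^2$ otherwise. Sign symmetry and (2.1) give
$$R(\delta,\theta)=\sum_j\lambda_jR_j,\qquad \lambda_j(\theta)=\frac{b_j\rho_j}{\Delta},\qquad R_j=E^{(j)}\Big(\frac{w_j}{\rho_j}-1\Big)^2, \tag{2.3}$$
where $\sum_j\lambda_j=1$. The next lemma is a form of the Hunt–Stein theorem.

**Lemma 2.1.** *The value $V$ does not change if the infimum is restricted to estimators (2.2) with $0\le w_j\le t_j^{-2}$.*

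### 2.2. Inadmissibility for any number of studies

Let $\kappa_r=n^{-1}\sum_i(s_i^2-s^2)^r$ and $\gamma=\kappa_3/\kappa_2^{3/2}$. Define $z=(z_1,z_2)$ by
$$z_1=\frac{\sqrt n\,\bar x}{\kappa_2^{1/4}},\qquad z_2=\frac{\sum_i(s_i^2-s^2)x_i}{\sqrt n\,\kappa_2^{3/4}}.$$
For $T\ge T_0=6+8|\gamma|$, let $\Gamma_T$ be the centered normal density on $\mathbb R^2$ with covariance matrix
$$\Sigma_T=\begin{pmatrix}2T^3/3&-T^2-1\\-T^2-1&2T-\gamma\end{pmatrix}.$$
This matrix is positive definite, because
$$\det\Sigma_T=T^4/3-2\gamma T^3/3-2T^2-1\ge T^4/6. \tag{2.4}$$
With $\partial_i=\partial/\partial z_i$, put
$$\delta^*=\bar x+\frac{\kappa_2^{1/4}}{\sqrt n}\int_{T_0}^\infty\sqrt T\;\partial_2\Gamma_T(z)\,dT. \tag{2.5}$$

**Theorem 2.1.** *Let $n\ge2$, and let the $s_i$ be not all equal.*

*(i) The difference $\delta^*-\bar x$ is bounded, and $E(\delta^*-\mu)^2<E(\bar x-\mu)^2$ for all $\mu$ and all $\theta\ge0$.*

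*(ii) The sample mean is admissible among shift equivariant estimators if and only if $n\le3$. It is $R$-minimax among all estimators if and only if $n\le3$.*

The assumption on the $s_i$ is necessary, since for equal uncertainties $\bar x$ is admissible even when $\theta$ is known. By part (i), the admissibility for $n=2$ quoted in [10] must be understood within the equivariant class. The estimator $\delta^*$ depends on the choice of origin and is not proposed for practical use.

The construction is guided by Brown's [2] connection between admissibility and recurrence. Equivariant corrections to $\bar x$ lead to Brownian motion in dimension $n-1$, which is recurrent for $n\le3$. A correction that may depend on $\bar x$ leads instead to an operator with leading part $z_2\partial_1+\partial_2^2$. This generates Kolmogorov's diffusion [7], which is transient in the plane. Inadmissibility caused by nuisance parameters was found earlier in location families by Portnoy [8] and Berger [1].

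For $n\ge4$ the domination condition of [10] can also be relaxed in the case of the asymptotically optimal quadratic form $q=\sum_jy_j^2=\sum_i(x_i-\bar x)^2$.

**Proposition 2.1.** *Let $n\ge4$ and $w_j=\min(\alpha/q,t_j^{-2})$. The estimator (2.2) has $R(\delta,\theta)<1$ for all $\theta$ if*
$$0<\alpha\le(n-3)(1+t_1^2/t_m^2).$$

For this form the condition in [10] is $\alpha\le2(n-3)t_1^4/t_m^4$, and that range can be arbitrarily short. The new range contains it and always includes the asymptotically optimal choice $\alpha=n-3$.

### 2.3. Minimax value and the restricted likelihood estimator

Define
$$I(\theta)=\sum_k\rho_k^2,\qquad N(\theta)=\frac{I(\theta)}{\rho_1^2},\qquad J(\theta)=\frac{\sum_j\lambda_j\rho_j^2}{I(\theta)},\qquad J^*=\sup_{\theta\ge0}J(\theta).$$
The Fisher information in $y$ is $I/2$. The function $N$ is nondecreasing, $N(0)\ge1$, and $N(\infty)=m$. It serves as an effective number of studies. Also $1/m=J(\infty)\le J^*\le1$.

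Let $\theta_0=\inf\{\theta\ge0:N(\theta)\ge80\}$, and let $\hat\theta$ be the smallest maximizer of $p_u(y)$ over $u\ge\theta_0$. Denote by $\tilde\delta$ the plug-in estimator, that is, (2.2) with $w_j=\rho_j(\hat\theta)$. If $\theta_0=\infty$, put $\tilde\delta=\bar x$.

**Theorem 2.2.** *For all $n\ge2$ and all $s_1,\dots,s_n$,*
$$cJ^*\le V\le\sup_\theta R(\tilde\delta,\theta)\le CJ^*.$$
*Along any sequence of problems in which $N(0)\to\infty$,*
$$V\sim\sup_\theta R(\tilde\delta,\theta)\sim2J^*.$$

When $N(0)\ge80$, the statistic $\hat\theta$ is the ordinary restricted maximum likelihood (REML) estimator. The usual REML weighted mean is therefore asymptotically minimax whenever $N(0)\to\infty$. No bound on $\max s_i/\min s_i$ is required.

### 2.4. Least favorable uncertainties

Theorem 2.2 does not say how close $V$ can be to one. The quantity $1-V$ is the largest fraction of the excess variance $\Delta(\theta)$ that can be removed for all $\theta$ simultaneously. The next result gives its worst-case order.

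**Theorem 2.3.** *For every $n\ge4$,*
$$c\,n^{-1/8}\le\inf_{s_1,\dots,s_n}(1-V)\le7\,n^{-1/8}.$$

Thus $\bar x$ fails to be minimax by a margin that is uniform in the uncertainties. On the other hand, the largest minimax value tends to one as $n\to\infty$, while the lower bound $2/(n-1)$ tends to zero.

### 2.5. Nearly equal uncertainties

**Theorem 2.4.** *Let $n\ge4$. Then $V\ge2/(n-1)$. If*
$$\max_i s_i^2\le\Big(1+\frac1{2n}\Big)\min_i s_i^2, \tag{2.6}$$
*then $V=2/(n-1)$, and a minimax estimator is*
$$\bar x-\frac{n-3}{n}\,\frac{\sum_is_i^2(x_i-\bar x)}{\sum_i(x_i-\bar x)^2+\frac12\min_is_i^2}. \tag{2.7}$$

The lower bound is stated in Section 2.5 of [10], where equality is obtained in the limit of equal uncertainties. The denominator in (2.7) has the form used by Stein [13]. Section 3 shows that the order $1/n$ in (2.6) cannot be improved.

## 3. Example: One exceptional study

Let $n\ge4$, $s_2=\dots=s_n=1$ and $s_1\ne1$. One contrast compares $x_1$ with the mean of the other observations. Its variance is $\theta+t^2$, where $t^2=(ms_1^2+1)/n$, and it carries all the weight in (2.3). The other $n-2$ contrasts have $t_j=1$ and $b_j=0$.

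**A less precise study.** If $s_1>1$, then $t=t_m$. Add independent $N(0,t^2-1)$ noise to the other contrasts, and let $\tilde q$ be the resulting sum of all $m$ squares. The weight $w_m=(n-3)/\tilde q$ has risk $E[(n-3)/\chi^2_{n+1}-1]^2=2/(n-1)$, and averaging over the noise does not increase this risk. Hence $V=2/(n-1)$ for every $s_1>1$.

This case also shows that the value $n-3$, which Proposition 2.1 allows for all uncertainties, is asymptotically the largest such value. Fix $\eta>0$, and take $\alpha=(1+\eta)n$, $\theta=(1+\eta)t^2$ and $s_1=n\to\infty$. Then $q/(n\theta)\to1$ and $w_m/\rho_m\to2+\eta$ in probability. The latter ratio is bounded, so the risk tends to $(1+\eta)^2>1$.

**A more precise study.** If $s_1<1$, then $t=t_1$ and $1/J^*=N(0)=1+(n-2)t^4$. By Theorem 2.2, $V$ has order $1/(1+ns_1^4)$, and $V\sim2/(ns_1^4)$ if $ns_1^4\to\infty$.

Apply the van Trees inequality (A.3) of the Appendix on the interval $[0,t^2]$. There $\rho_1\ge1/(2t^2)$ and $I\le N(t^2)\rho_1^2$, so that
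$$V\ge\frac2{N(t^2)+2+32\pi^2},\qquad N(t^2)\le1+(n-2)t^2\le m-(n-3)(1-s_1^2).$$
Thus $V>2/(n-1)$ as soon as $1-s_1^2\ge318/(n-3)$.

**The upper bound in Theorem 2.3.** We use a two-point argument in the manner of Brown and Low [3]. Take $s_1^2=1/n$, and let the subscripts $0$ and $1$ refer to $\theta=0$ and $\theta=n^{-1/2}$. Put $\sigma_0=t^2\le2/n$ and $\sigma_1=t^2+n^{-1/2}$. Let $Q_0,Q_1$ be the two densities defining $E^{(1)}$.

A normal coordinate with variance ratio $r\le1$ contributes the factor $[r(2-r)]^{-1/2}$ to $\int Q_0^2/Q_1$, and $y_1$ counts as three such coordinates. Therefore
$$\int Q_0^2/Q_1\le(\sigma_1/\sigma_0)^{3/2}(1-1/n)^{-(n-2)/2}\le\mathrm e^{1/2}(\sigma_1/\sigma_0)^{3/2}.$$
If $R(\delta,n^{-1/2})\le1$, then $\int w_1^2Q_1\le4/\sigma_1^2$. By the Cauchy–Schwarz inequality,
$$1-R(\delta,0)\le2\sigma_0\int w_1Q_0\le4\mathrm e^{1/4}(\sigma_0/\sigma_1)^{1/4}<7n^{-1/8}.$$
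Lemma 2.1 now gives $1-V\le7n^{-1/8}$.

## 4. Conclusions

With unequal uncertainties the sample mean is never admissible. The threshold between three and four studies governs minimaxity and equivariant admissibility. The minimax value depends on the uncertainties through $J^*$, up to constant factors, and one exceptionally precise study can move it from $2/(n-1)$ almost to one.

An exact formula for $V$ at every fixed $n$ and arbitrary $s_i$ has not been obtained here. The absolute constants, including the threshold $80$, have not been optimized.

## Appendix

### A.1. Proof of Lemma 2.1

Suppose that $\delta=\bar x+g(x)$ has $R$-risk at most $v<\infty$ everywhere. The same holds with $g(x)$ replaced by $g(x+ue)$ for any real $u$, and by convexity for the averages $g_k$ of these translates over $|u|\le k$.

The risk bound at one parameter point bounds all these functions in $L^2$ on each compact set. Hence a subsequence of $g_k$ converges weakly in $L^2_{\rm loc}$. The limit is shift invariant, since a fixed shift changes $g_k$ locally by $O(1/k)$. It retains the risk bound by weak lower semicontinuity. We may thus assume that $\delta=\bar x-f(y)$, in which case
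$$\Delta(\theta)R(\delta,\theta)=E(f-L_\theta)^2,\qquad L_\theta=\sum_j\sqrt{b_j}\,\rho_jy_j. \tag{A.1}$$

Decompose $f$ according to its parity in each coordinate. The components are orthogonal under every $p_\theta$. Keep, for each $j$ with $b_j>0$, the component that is odd in $y_j$ and even in the other coordinates, and discard the rest. This does not increase (A.1) and gives the form (2.2). By (2.3), projecting $w_j$ on $[0,t_j^{-2}]$ does not increase the risk either. ∎

### A.2. Proof of Theorem 2.1

(i) Direct calculation gives $Ez_2=0$, $\operatorname{Cov}(z_1,z_2)=1$, $\operatorname{Var}z_1=\sigma$ and $\operatorname{Var}z_2=\sigma+\gamma$, where $\sigma=(\theta+s^2)/\sqrt{\kappa_2}$. For a Schwartz function $h$, normal integration by parts yields
$$E(z_1-Ez_1)\partial_2h=E[\sigma\partial_1\partial_2h+\partial_2^2h],\qquad Ez_2\partial_1h=E[\partial_1^2h+(\sigma+\gamma)\partial_1\partial_2h].$$
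Subtraction eliminates the unknown $\sigma$:
$$E(z_1-Ez_1)\partial_2h=E\,\mathcal Dh,\qquad \mathcal D=z_2\partial_1+\partial_2^2-\partial_1^2-\gamma\partial_1\partial_2. \tag{A.2}$$

The identity $z\Gamma_T=-\Sigma_T\nabla\Gamma_T$ gives $z_2\Gamma_T=(T^2+1)\partial_1\Gamma_T-(2T-\gamma)\partial_2\Gamma_T$. Applying $\partial_1$, we find
$$\mathcal D\Gamma_T=(T^2\partial_1^2-2T\partial_1\partial_2+\partial_2^2)\Gamma_T=\frac12\sum_{i,k}\frac{d(\Sigma_T)_{ik}}{dT}\,\partial_i\partial_k\Gamma_T=\frac{\partial\Gamma_T}{\partial T}.$$

Let $g(z)$ be the integral in (2.5), and put $G(z)=\int_{T_0}^\infty\Gamma_T(z)(2\sqrt T)^{-1}dT$. By (2.4), $\Gamma_T\le CT^{-2}$, so $G$ is bounded. With $Q=z^{\rm T}\Sigma_T^{-1}z$, we have $(\partial_2\log\Gamma_T)^2\le(\Sigma_T^{-1})_{22}Q$ and $Q\mathrm e^{-Q/2}\le2/\mathrm e$. Hence
$$\frac{(\partial_2\Gamma_T)^2}{\Gamma_T}\le\frac{2T^3/3}{\pi\mathrm e(\det\Sigma_T)^{3/2}}\le1.15\,T^{-3}.$$
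By the Cauchy–Schwarz inequality,
$$g^2\le\Big(\int_{T_0}^\infty\sqrt T\,|\partial_2\Gamma_T|\,dT\Big)^2\le G\int_6^\infty2.3\,T^{-3/2}dT\le2G.$$
This proves boundedness and justifies the use of Fubini's theorem below.

Put $F(T)=E\Gamma_T(z)$, so that $0<F(T)\le CT^{-2}$. From (A.2) and integration by parts in $T$,
$$E(z_1-Ez_1)g=\int_{T_0}^\infty\sqrt T\,F'(T)\,dT=-\sqrt{T_0}\,F(T_0)-EG.$$
Consequently,
$$\frac n{\sqrt{\kappa_2}}\big[E(\delta^*-\mu)^2-E(\bar x-\mu)^2\big]=Eg^2+2E(z_1-Ez_1)g\le-2\sqrt{T_0}\,F(T_0)<0.$$

(ii) Let $m\le2$, and suppose that $\bar x-f(y)$ has $R$-risk at most one. By (A.1), $Ef^2\le2EfL_\theta$, and so $Ef^2\le4\Delta(\theta)=O(1/\theta)$. As $\theta\to\infty$, $\theta^{m/2}p_\theta\to(2\pi)^{-m/2}$ pointwise. Fatou's lemma gives
$$(2\pi)^{-m/2}\int f^2dy\le\liminf_{\theta\to\infty}\theta^{m/2}Ef^2.$$
For $m=1$ it follows that $f=0$ a.e. For $m=2$ it follows that $f\in L^2(\mathbb R^2)$.

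In the latter case the functions $\theta L_\theta p_\theta$ tend to zero locally uniformly, and their squared $L^2$ norms are at most $\theta\Delta(\theta)/(2\pi)=O(1)$. They therefore tend to zero weakly. Thus $\theta Ef^2\le2\int f\,\theta L_\theta p_\theta\,dy\to0$, and again $f=0$ a.e.

This proves equivariant admissibility for $n\le3$, and Lemma 2.1 then gives $V=1$. For $n\ge4$ both properties fail by Theorem 2.1 of [10], or by Section A.4. ∎

### A.3. Proof of Theorem 2.2

**Lower bound.** Under $E^{(j)}$ the Fisher information is $I/2+\rho_j^2$. Take the prior density $\xi(u)=(2/h)\sin^2(\pi(u-\theta)/h)$ on $[\theta,\theta+h]$, for which $\int\xi'^2/\xi=4\pi^2/h^2$. The van Trees inequality [4] states that
$$\int E_u^{(j)}\big(w_j-\rho_j(u)\big)^2\xi\,du\ge\frac{\big(\int\rho_j^2\,\xi\,du\big)^2}{\int(I/2+\rho_j^2)\,\xi\,du+4\pi^2/h^2}. \tag{A.3}$$

Choose $h=\eta/\rho_1(\theta)$ with $\eta=N(0)^{-1/3}\le1$. On the support of $\xi$ we have $\rho_j(\theta)/(1+\eta)\le\rho_j(u)\le\rho_j(\theta)$, and therefore
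$$\Delta(\theta)R(\delta,u)\ge\sum_j\frac{b_j}{\rho_j(\theta)}E_u^{(j)}\big(w_j-\rho_j(u)\big)^2.$$
The denominator in (A.3) is at most
$$\tfrac12I(\theta)\big[1+(2+8\pi^2\eta^{-2})\eta^3\big]\le\tfrac12I(\theta)(1+81\eta).$$
Integrating against $\xi$, taking the supremum over $\theta$ and using Lemma 2.1, we get
$$V\ge\frac{2J^*}{(1+\eta)^4(1+81\eta)}.$$
This proves both lower bounds in the theorem.

If $\theta_0=\infty$, then $m\le80$ and $R(\tilde\delta,\theta)=1\le80J^*$. From now on let $\theta_0<\infty$. The next lemma follows the Hellinger method of Ibragimov and Has'minskii [6].

**Lemma A.1.** *Let $\theta\ge\theta_0$ and $D(u)=|u-\theta|\sqrt{I(\min(u,\theta))}$. For $r>0$,*
$$P_\theta\{p_u\ge p_\theta\text{ for some }u\ge\theta_0\text{ with }D(u)\ge r\}\le C(1+r)^{-9}.$$

*Proof.* Put $A=\int\sqrt{p_up_\theta}$, $X=D(u)/\sqrt{80}$ and $d_k=|u-\theta|\rho_k(\min(u,\theta))$. Then $d_k\le X$ and $\sum_kd_k^2=80X^2$. Since $1+ab\ge(1+b)^a$ for $0\le a\le1$ and $b\ge0$,
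$$A^{-4}=\prod_k\Big(1+\frac{d_k^2}{4(1+d_k)}\Big)\ge\Big(1+\frac{X^2}{4(1+X)}\Big)^{80}\ge\Big(\frac{1+X}4\Big)^{80}.$$
Thus $A^{1/2}\le C(1+D(u))^{-10}$. For $Z(u)=(p_u/p_\theta)^{3/4}$, the Cauchy–Schwarz inequality gives
$$E_\theta Z(u)\le A^{1/2},\qquad E_\theta|Z'(u)|\le\sqrt{I(u)}\,A^{1/2}.$$

The function $D$ is monotone on either side of $\theta$, with $|D'(u)|\ge\sqrt{I(u)}$. The set $\{u\ge\theta_0:D(u)\ge r\}$ consists of at most two intervals, each with an endpoint where $D=r$. On each interval, $\sup Z$ is at most the value at that endpoint plus $\int|Z'|$. Hence
$$E_\theta\sup Z\le C(1+r)^{-10}+C\int_r^\infty(1+D)^{-10}dD,$$
and Markov's inequality applies. ∎

**Upper bound for $\theta\ge\theta_0$.** Put $\hat D=D(\hat\theta)$ and $\zeta_k=\rho_ky_k^2$. Lemma A.1 gives $E\hat D^8\le C$. For $u$ between $\theta$ and $\hat\theta$,
$$|\rho_k(u)/\rho_k(\theta)-1|=|u-\theta|\rho_k(u)\le\hat D/\sqrt{N(\theta_0)}. \tag{A.4}$$
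Therefore
$$\frac{I}{\rho_j^2}R_j=EY_j,\qquad Y_j=\zeta_jI(\theta)(\hat\theta-\theta)^2\frac{\rho_j(\hat\theta)^2}{\rho_j(\theta)^2}\le\zeta_j\hat D^2(1+\hat D)^2.$$
By Hölder's inequality, $EY_j^{3/2}\le C$. Hence $R(\tilde\delta,\theta)\le CJ(\theta)$.

**Upper bound for $\theta<\theta_0$.** Now $N(\theta_0)=80$, and $R_j\le1$ because $0\le w_j\le\rho_j$. Since $\Delta$ decreases,
$$\lambda_j(\theta)\le2\lambda_j(u)\qquad\text{for }\theta\le u\le\max(\theta,t_j^2). \tag{A.5}$$

Each index with $t_j^2\le\theta_0$ contributes at least $1/4$ to $N(\theta_0)$, so there are at most $320$ of them. For such an index take $u=\max(\theta,t_j^2)\le\theta_0$. Then $\rho_j(u)^2/I(u)\ge1/(4N(u))\ge1/320$, and (A.5) gives $\lambda_j(\theta)\le640J^*$. These indices contribute at most $CJ^*$ to the risk.

For $t_j^2>\theta_0$, put $\hat D_0=(\hat\theta-\theta_0)\sqrt{I(\theta_0)}$. Since $\theta_0^2I(\theta_0)\le80$,
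$$0\le1-\frac{w_j}{\rho_j(\theta)}\le\hat\theta\rho_j(\theta_0)\le(\sqrt{80}+\hat D_0)\frac{\rho_j(\theta_0)}{\sqrt{I(\theta_0)}}.$$
The event of Lemma A.1 formed at $\theta_0$ is increasing in each $y_k^2$. Its probability under $\theta$ is thus at most its probability under $\theta_0$, and so $E_\theta\hat D_0^8\le C$. It follows that $R_j\le C\rho_j(\theta_0)^2/I(\theta_0)$. By (A.5) with $u=\theta_0$, these indices contribute at most $CJ(\theta_0)$.

**The sharp constant.** Consider any sequence of problems with $N(0)\to\infty$, together with arbitrary choices of $\theta$ and $j$. Eventually $\theta_0=0$. Let $\ell(u)=\log p_u(y)$.

The ratio $\sum_k\rho_k^2\zeta_k/I$ has mean one and variance at most $2/N(0)$. Together with (A.4), this gives
$$-\ell''(u)=\sum_k\big[\rho_k(u)^3y_k^2-\tfrac12\rho_k(u)^2\big]=(1+o_P(1))\,I(\theta)/2$$
uniformly between $\theta$ and $\hat\theta$. Also $(\hat\theta-\theta)\ell'(\hat\theta)\ge0$, including the case $\hat\theta=0$. Hence $|\hat\theta-\theta|\le(2+o_P(1))|\ell'(\theta)|/I$, and
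$$Y_j\le(1+o_P(1))\,\zeta_j\Big[\sum_k\rho_k(\zeta_k-1)\Big]^2\Big/I.$$
Without the factor $1+o_P(1)$, the right-hand side has mean $2+8\rho_j^2/I\to2$. The $Y_j$ are uniformly integrable, so $\limsup EY_j\le2$. As $\theta$ and $j$ were arbitrary, $\sup_\theta R(\tilde\delta,\theta)\le(2+o(1))J^*$. ∎

### A.4. Proof of Theorem 2.3

The upper bound was proved in Section 3. For the lower bound we construct an estimator (2.2) whose risk is at most $1-cn^{-1/8}$.

**Selection of coordinates.** Direct differentiation shows that $H'\le1$. Thus $\sum_jb_j\rho_j^2=-\Delta'\le1$, and $\sum_j\lambda_j(0)t_j^{-2}\le1/\Delta(0)$. By Markov's inequality, the indices with $t_j^2\ge\Delta(0)/2$ carry at least half of the weight $\lambda(0)$.

Every index satisfies $t_j^2\ge\min s_i^2\ge H(0)$, and $\Delta(0)+H(0)=s^2/n$. Therefore
$$\sum_{j:\ t_j^2\ge s^2/(3n)}\lambda_j(\theta)\ge\frac12$$
at $\theta=0$. The inequality holds for all $\theta$, because $\rho_j(\theta)/\rho_j(0)$ is nondecreasing in $j$. Put $w_j=0$ for the other indices, so that $R_j=1$ for them. It remains to achieve $R_j\le1-cn^{-1/8}$ for a fixed $j$ with $t_j^2\ge s^2/(3n)$.

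**Reduction to two statistics.** Choose units in which $3s^2=1$. Fewer than $m/3$ of the $t_k^2$ exceed one. Hence we can select $l=\lfloor2m/3\rfloor\ge\max(2,n/3)$ indices $k\ne j$ with $t_k^2\le1$. Add independent $N(0,1+t_j^2-t_k^2)$ noise to the selected $y_k$, and let $U+1$ be the mean of their squares.

Put $X=y_j^2$, $\sigma=\theta+t_j^2$ and $a=l^{-1/2}$. In the rest of this proof, expectations and probabilities refer to $E^{(j)}$. The variables $X$ and $U$ are independent, and
$$X\sim\sigma\chi_3^2,\qquad U+1\sim(1+\sigma)\chi_l^2/l,\qquad \sigma\ge a^2/27.$$
Define $W=W_1+W_2+W_3$ by
$$W_1=\frac{a^{1/4}\,1\{U\le a\}}{X+a^2},\qquad W_2=\frac{1\{U\le a\}}{\sqrt{aX}},\qquad W_3=\frac1{X+a+U_+}.$$
With $M=\min(1,\sqrt{\sigma/a})$, we claim that
$$E(\sigma W)\ge c(M+a^{1/4}),\qquad E(\sigma W)^2\le CM. \tag{A.6}$$

**First moment.** If $\sigma\le a$, then $P(U\le a)\ge P(\chi^2_l\le l)\ge1/2$. Jensen's inequality gives $E\sigma W_1\ge a^{1/4}/60$ and $E\sigma W_2\ge M/(2\sqrt3)$.

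If $\sigma>a$, then $E|U|\le\sigma+\sqrt2a(1+\sigma)\le4\sigma$. Jensen's inequality now gives $E\sigma W_3\ge1/8$.

**Second moment.** The $\chi_3^2$ density is at most $C\sqrt x$, so
$$E\Big(\frac\sigma{X+d}\Big)^2\le C\sqrt{\sigma/d},\qquad d>0. \tag{A.7}$$
Since $E(1/\chi_3^2)=1$, it follows that
$$E(\sigma W_1)^2+E(\sigma W_2)^2\le C\big(\sqrt{\sigma/a}+\sigma/a\big)P(U\le a). \tag{A.8}$$
Together with $\sigma W_3\le\sigma/a$, this settles the case $\sigma\le a$.

For $\sigma>a$ we use
$$P(U\le\sigma/2)\le128a^2/\sigma^2\quad(\sigma\le3),\qquad P(U\le1)\le Ca/\sigma\quad(\sigma\ge3). \tag{A.9}$$
The first bound is Chebyshev's inequality. The second follows from Chernoff's bound at $x=2/(1+\sigma)\le1/2$:
$$P(\chi_l^2\le lx)\le(x\mathrm e^{1-x})^{l/2}\le\mathrm ex(\sqrt{\mathrm e}/2)^{l/2-1}.$$
Thus $P(U\le a)\le Ca/\sigma$ for all $\sigma>a$, the range $\sigma\le2a$ being trivial. Hence (A.8) is bounded.

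It remains to treat $W_3$. If $a<\sigma\le3$, then
$$E(\sigma W_3)^2\le4+(\sigma/a)^2P(U\le\sigma/2)\le C.$$
If $\sigma\ge3$, the event $U\le1$ contributes at most $C$ by (A.7) and (A.9). On its complement $U\ge(U+1)/2$, and so
$$(\sigma W_3)^2\le4(\chi_3^2+\chi_l^2/l)^{-2}\le4(\chi_3^2)^{-5/4}(\chi_l^2/l)^{-3/4}.$$
The last expression has a mean that is bounded uniformly in $l\ge2$. This proves (A.6).

For a sufficiently small absolute constant $\varepsilon$, (A.6) yields
$$1-E(\varepsilon\sigma W-1)^2\ge\varepsilon E\sigma W\ge ca^{1/4}\ge cn^{-1/8}.$$
Let $w_j$ be the average of $\varepsilon W$ over the added noise. It is a function of $y_1^2,\dots,y_m^2$, and Jensen's inequality gives $R_j\le1-cn^{-1/8}$. ∎

### A.5. Proofs of Proposition 2.1 and Theorem 2.4

Under $E^{(j)}$, the variable $v=\sum_k\rho_ky_k^2$ has law $\chi^2_{n+1}$ and is independent of the proportions $\rho_ky_k^2/v$. Hence $q=Kv$, where $K$ is independent of $v$ and $\theta+t_1^2\le K\le\theta+t_m^2$. We condition on $K$ and use the chi-squared identity (see [5])
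$$E(v-n-1)h(v)=2Evh'(v). \tag{A.10}$$

*Proof of Proposition 2.1.* Here $W=w_j/\rho_j=\min(A/v,\,1+\theta/t_j^2)$ with $A=\alpha(\theta+t_j^2)/K$. If $\theta\le t_j^2$, then $0<W\le2$, and $W<2$ with positive probability. Thus $E(W-1)^2<1$.

If $\theta>t_j^2$, then $A\le2\alpha t_j^2/(t_j^2+t_1^2)\le2(n-3)$. Apply (A.10) to $h=W/v$, and use $W'\ge-W/v$, to get
$$EW=(n-1)E(W/v)+2EW'\ge(n-3)E(W/v).$$
Therefore $EW^2<A\,E(W/v)\le2EW$. In both cases $R_j<1$. ∎

*Proof of Theorem 2.4.* The estimator (2.7) is (2.2) with $w_j=\alpha/(q+a)$, where $\alpha=m-2$ and $a=\min s_i^2/2$. Put $k=K\rho_j$ and $d=a/K\le1/2$, so that $w_j/\rho_j=\alpha/[k(v+d)]$. Condition (2.6) gives $|k-1|\le a\rho_j/n=kd/n\le1/(2n)$. Since $n\ge4$,
$$(k-1)^2\le\frac{9d}{16n^2},\qquad (k^2-1)(m+2)\le\frac{85}{64}. \tag{A.11}$$

Let $M_r=E(v+d)^{-r}$ and $x=M_2/M_1$. Identity (A.10), applied to $(v+d)^{-1}$ and $(v+d)^{-2}$, gives
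$$1=(m+d)M_1+2dM_2,\qquad M_1=(\alpha+d)M_2+4dM_3.$$
Because $M_1M_3\ge M_2^2$, we have $x\le x_0$, where $x_0>0$ solves $1-\alpha x_0=dx_0(1+4x_0)$. Moreover $x_0\ge1/m$, since $d(1+4/m)\le2$.

Conditionally on $K$,
$$1-E\Big(\frac{w_j}{\rho_j}-1\Big)^2=\frac{\alpha(2k-\alpha x)}{k^2(m+d+2dx)}.$$
This is at least $\alpha/m=1-2/m$ exactly when
$$1-\alpha x-k^2d(1+2x)/m\ge(k-1)^2. \tag{A.12}$$
The left-hand side decreases in $x$, so it is at least $d[x_0(1+4x_0)-k^2(1+2x_0)/m]$. The bracket increases in $x_0$ because $2k^2<m$. Replacing $x_0$ by $1/m$ and using (A.11), we obtain the lower bound
$$\frac d{m^2}\big[2-(k^2-1)(m+2)\big]\ge\frac{43d}{64m^2}\ge(k-1)^2.$$
Thus (A.12) holds, and the risk of (2.7) is at most $2/m$.

For completeness we prove that $V\ge2/m$ for all uncertainties. Suppose that $\bar x-f(y)$ has risk at most $v_0<\infty$. Put $f_r(y)=rf(ry)$ and $\beta=(\sqrt{b_1},\dots,\sqrt{b_m})^{\rm T}$. Use (A.1) at $\theta=r^2\sigma$ and let $r\to\infty$. As in Section A.1, a weak $L^2_{\rm loc}$ limit point $f_\infty$ satisfies
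$$E\big(f_\infty(Y)-\beta^{\rm T}Y/\sigma\big)^2\le v_0|\beta|^2/\sigma\qquad\text{for all }\sigma>0,$$
where the coordinates of $Y$ are independent $N(0,\sigma)$.

These inequalities are preserved by $f\mapsto f_r$. Average with respect to $dr/r$ over growing intervals and take another weak limit. We may then assume that $f_\infty(Y)=\phi(\omega)/|Y|$ with $\omega=Y/|Y|$. At $\sigma=1$ the conditional squared error given $\omega$ is
$$\frac{\phi^2}{m-2}-2\phi\,\beta^{\rm T}\omega+m(\beta^{\rm T}\omega)^2\ge2(\beta^{\rm T}\omega)^2.$$
The right-hand side has mean $2|\beta|^2/m$, so $v_0\ge2/m$. Lemma 2.1 completes the proof. ∎
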